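\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Td}{T_{\mathrm{diag}}}
\newcommand{\To}{T_{\mathrm{off}}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{remark}{Remark}
\usepackage{parskip}

\title{Stability of fermions in contact with a light impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $N$ identical fermions of mass $1$ in $\R^3$, coupled by a point interaction to a particle of mass $m$, form a stable system for every $N$ whenever $m\geq 0.17$, with a lower bound on the energy which is independent of $N$. This was previously known for $m\geq 0.36$, by work of Moser and Seiringer which involves a numerical optimisation; our proof needs no computer. In this range we also determine the best constant in the underlying inequality to within a factor of two. The exact critical mass, which is at least $0.0735$ to three significant figures, remains unknown.
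\end{abstract}
\maketitle

\section{Introduction}

For $N\geq 2$ and $m>0$, consider $N$ identical fermions of mass $1$ in $\R^3$, together with one further particle of mass $m$, governed by the formal Hamiltonian
\begin{equation}\label{formal}
-\frac{1}{2m}\Delta_{x_0}-\frac12\sum_{i=1}^N\Delta_{x_i}+g\sum_{i=1}^N\delta(x_0-x_i).
\end{equation}
This is the standard model of an impurity in a polarised Fermi gas near a scattering resonance. Interactions of zero range can cause collapse: three bosons already have energy unbounded from below \cite{MF}, \cite{Thomas}. A basic question about \eqref{formal} is to decide for which $m$ the Pauli principle prevents this for all $N$.

A rigorous meaning is given to \eqref{formal} by a quadratic form which goes back to \cite{DFT} and \cite{FT}; we follow the conventions of \cite{CDFMT} and \cite{MS}. Throughout we write
\[
\beta=\frac{1}{m+1},\qquad \gamma=\sqrt{1-\beta^2}.
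\]
We remove the centre of mass, measure energy in units of $\frac{m+1}{2m}$, and work in momentum space. For $\mu>0$ set
\begin{align*}
G(q_1,\dots,q_N)&=\Big((1-\beta)\sum_{i}|q_i|^2+\beta\Big|\sum_i q_i\Big|^2+\mu\Big)^{-1},\\
L(q_1,\dots,q_{N-1})&=2\pi^2\Big((1-\beta)\sum_{i}|q_i|^2+\beta(1-\beta)\Big|\sum_i q_i\Big|^2+\mu\Big)^{\frac12}.
\end{align*}
Let $\mathcal{H}^r_n$ be the space of antisymmetric functions of $n$ variables in $\R^3$ which are square integrable against $(1+\sum_i|q_i|^2)^{r}$. For $\xi\in\mathcal{H}^{1/2}_{N-1}$ define
\[
\Td(\xi)=\int L|\xi|^2,\qquad
\To(\xi)=(N-1)\int\overline{\xi(k,q)}\,\xi(k',q)\,G(k,k',q)\dd k\dd k'\dd q,
\]
where $k,k'\in\R^3$ and $q\in\R^{3(N-2)}$. Given $\alpha\in\R$, which is proportional to minus the inverse scattering length, the energy is
\[
F_\alpha(\psi)=\int G^{-1}|\chi|^2-\mu\|\psi\|_2^2+N\big(\alpha\|\xi\|_2^2+\Td(\xi)+\To(\xi)\big).
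\]
Its domain consists of the functions
\[
\psi=\chi+G\sum_{i=1}^N(-1)^{i+1}\xi(q_1,\dots,q_{i-1},q_{i+1},\dots,q_N),\qquad \chi\in\mathcal{H}^1_N,\quad \xi\in\mathcal{H}^{1/2}_{N-1}.
\]
This decomposition is unique, and neither $F_\alpha$ nor its domain depends on $\mu$ (see \cite{CDFMT}, \cite{MS}). The system is called \emph{stable} if $F_\alpha$ is bounded from below. This is the case whenever
\begin{equation}\label{main-ineq}
\To(\xi)\geq-\Lambda\,\Td(\xi)
\end{equation}
holds for all $\xi$ with some $\Lambda<1$.

Correggi, Dell'Antonio, Finco, Michelangeli and Teta \cite{CDFMT} proved \eqref{main-ineq} with $\Lambda=(N-1)\Lambda_2(m)$, where
\begin{equation}\label{Lambda2}
\Lambda_2(m)=\frac{2}{\pi\beta^2}\Big(\frac{\beta}{\gamma}-\arcsin\beta\Big).
\end{equation}
They also showed that the system is unstable if $\Lambda_2(m)>1$, that is, if $m$ lies below the three-body threshold $1/13.607\approx0.0735$ found by Efimov \cite{Efimov}. For a fixed mass their sufficient condition covers only finitely many $N$. The first estimate uniform in $N$ is due to Moser and Seiringer \cite{MS}. Their constant is the supremum of an explicit integral over several parameters, and a numerical evaluation shows it to be less than $1$ for $m\geq0.36$. We know of no later improvement of this range. Numerical studies in the physics literature place the thresholds for $N=3$ and $N=4$ at $1/13.384$ \cite{CMP} and $1/13.279$ \cite{BP}, which suggests that stability for all $N$ persists to much smaller masses.

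Our main result raises the admissible mass ratio $1/m$ from about $2.8$ to about $5.9$.

\begin{theorem}\label{main}
Let $m\geq0.17$. For every $N\geq2$, $\mu>0$ and $\xi\in\mathcal{H}^{1/2}_{N-1}$, the inequality \eqref{main-ineq} holds with
\begin{equation}\label{Lambda}
\Lambda=\Lambda(m):=\min\Big\{\frac{m+1}{3m(m+2)},\;0.998\Big\}.
\end{equation}
\end{theorem}

As in \cite{CDFMT} and \cite{MS}, such an estimate yields a self-adjoint Hamiltonian.

\begin{cor}\label{stable}
Let $m\geq0.17$. For every $N\geq2$ and $\alpha\in\R$ the form $F_\alpha$ is closed and bounded from below. It is non-negative if $\alpha\geq0$, and if $\alpha<0$ then
\begin{equation}\label{energy}
F_\alpha(\psi)\geq-\frac{1}{(1-\Lambda(m))^2}\Big(\frac{\alpha}{2\pi^2}\Big)^2\|\psi\|_2^2.
\end{equation}
\end{cor}

\begin{remarks}\leavevmode
\begin{itemize}
\item The number $(\alpha/2\pi^2)^2$ is the binding energy of the impurity with a single fermion. For equal masses we have $\Lambda(1)=\frac29$, so any number of fermions can increase the binding energy by a factor of at most $\frac{81}{49}\approx1.65$. The constant in \cite{MS} is approximately $0.34$ at $m=1$, which gives a factor of about $2.3$.
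\item We show in Section \ref{FR} that $\Lambda(m)\leq2\Lambda_2(m)$. Thus for $m\geq0.17$ the factor $N-1$ in the estimate of \cite{CDFMT} may be replaced by $2$, whereas no factor below $1$ is possible even for $N=2$.
\item We do not determine the critical mass. For $m$ between the three-body threshold and $0.17$, Theorem \ref{main} leaves open the question of stability for all $N$.
\end{itemize}
\end{remarks}

Theorem \ref{main} will follow from an inequality for functions of one momentum, in which the other fermions appear only through two parameters.

\begin{theorem}\label{one-body}
Let $m\geq0.17$, and suppose that $E\geq0$ and $c\in\R^3$ satisfy
\begin{equation}\label{constraint}
(1-\beta)E+\frac{\gamma^2}{\beta}|c|^2\leq1.
\end{equation}
Define
\[
\kappa(s)=\sqrt{1+\gamma^2|s|^2},\qquad w(s)=2\pi^2\kappa(s)\frac{|s-c|^2}{|s-c|^2+E}.
\]
Then, for every $f\in L^2(\R^3,\kappa\dd s)$,
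\begin{equation}\label{one-body-ineq}
\int_{\R^6}\frac{\overline{f(s)}f(t)}{1+|s|^2+|t|^2+2\beta s\cdot t}\dd s\dd t\geq-\Lambda(m)\int_{\R^3}w|f|^2.
\end{equation}
\end{theorem}

The passage from \eqref{one-body-ineq} to \eqref{main-ineq} is a reformulation of the argument of Moser and Seiringer. In particular, it is their idea to share $\Td$ among the fermions in proportion to their kinetic energies. As in \cite{CDFMT} and \cite{MS}, we also discard the even part of the kernel, which is positive definite.

What remains is a kernel which changes sign, tested against a weight which vanishes at a point away from the centre of symmetry. The weight couples spherical harmonics of different degrees, and in \cite{MS} the kernel is replaced by its modulus before a Schur test is applied. Our improvement comes from avoiding that step. We first symmetrise the weight by a harmonic mean. The problem then splits according to parity in each of the three coordinates, and in each parity class the kernel is \emph{pointwise positive}. We apply the Schur test in each class with the functions
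\[
\frac{s_j}{|s-c|^2|s+c|^2},\qquad j=1,2,3,
\]
whose denominators match the zeros of the symmetrised weight. The resulting integrals can be bounded in closed form, and the proof ends with the positivity of a quadratic polynomial.

\emph{Organisation.} In Section \ref{reduction} we deduce Theorem \ref{main} and Corollary \ref{stable} from Theorem \ref{one-body}. In Section \ref{schur} we reduce Theorem \ref{one-body} to a pointwise inequality, and this is verified in Section \ref{pointwise}. Section \ref{FR} compares $\Lambda(m)$ with the best possible constant.

\section{Reduction to one momentum - proof of Theorem \ref{main} and Corollary \ref{stable}}\label{reduction}

We begin with a bound which justifies the manipulations below. Since $\int_{\R^3}|t|^{-2}(|s|^2+|t|^2)^{-1}\dd t=2\pi^2|s|^{-1}$, the Schur test gives
\begin{equation}\label{crude}
\int_{\R^6}\frac{|f(s)||f(t)|}{|s|^2+|t|^2}\dd s\dd t\leq2\pi^2\int_{\R^3}|s||f(s)|^2\dd s.
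\end{equation}
The kernel $G(s,t,q)$ and the kernel in \eqref{one-body-ineq} are both at most $(1-\beta)^{-1}(|s|^2+|t|^2)^{-1}$. Hence the corresponding integrals converge absolutely, and $|\To|\leq C\,\Td$ for some $C=C(m,N)$.

\begin{proof}[Proof of Theorem \ref{main}]
For $q=(q_2,\dots,q_{N-1})$ put
\[
E=\sum_{j=2}^{N-1}|q_j|^2,\qquad P=\sum_{j=2}^{N-1}q_j,\qquad c=\frac{\beta P}{1+\beta},\qquad Q^2=(1-\beta)E+\frac{\gamma^2}{\beta}|c|^2+\mu,
\]
where the sums are empty if $N=2$. The function $L|\xi|^2$ is symmetric in its $N-1$ variables, and so
\begin{equation}\label{share}
\Td(\xi)=(N-1)\int L(k,q)\frac{|k|^2}{|k|^2+E}|\xi(k,q)|^2\dd k\dd q.
\end{equation}
We have
\[
G(k,k',q)^{-1}=|k|^2+|k'|^2+2\beta k\cdot k'+2\beta P\cdot(k+k')+\beta|P|^2+(1-\beta)E+\mu.
\]
Setting $k=s-c$ and $k'=t-c$ removes the linear terms, both here and in $L$, and gives
\[
G(k,k',q)=\frac{1}{Q^2+|s|^2+|t|^2+2\beta s\cdot t},\qquad L(k,q)=2\pi^2\sqrt{Q^2+\gamma^2|s|^2}.
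\]
The pair $(E/Q^2,c/Q)$ satisfies \eqref{constraint}. For almost every $q$ we may apply Theorem \ref{one-body} with this pair to $f(s)=\xi(Qs-c,q)$. Multiplying the result by $Q^4$, we obtain
\[
\int\overline{\xi(k,q)}\,\xi(k',q)\,G(k,k',q)\dd k\dd k'\geq-\Lambda(m)\int L(k,q)\frac{|k|^2}{|k|^2+E}|\xi(k,q)|^2\dd k.
\]
Integrating in $q$ and using \eqref{share} proves \eqref{main-ineq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Choose any $\mu>0$ with $\alpha+2\pi^2(1-\Lambda(m))\sqrt\mu>0$. Since $L\geq2\pi^2\sqrt\mu$, Theorem \ref{main} and \eqref{crude} show that $\alpha\|\xi\|_2^2+\Td(\xi)+\To(\xi)$ lies between two positive multiples of $\Td(\xi)$. Therefore $F_\alpha(\psi)+\mu\|\psi\|_2^2$ is comparable to the square of the norm of $(\chi,\xi)$ in $\mathcal{H}^1_N\oplus\mathcal{H}^{1/2}_{N-1}$. This norm controls $\|\psi\|_2$, because $\int G^2\dd q_1$ is bounded. Hence $F_\alpha$ is closed and $F_\alpha(\psi)\geq-\mu\|\psi\|_2^2$. The stated bounds follow on taking the infimum over the admissible $\mu$.
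\end{proof}

\section{Reflections and a Schur test}\label{schur}

For $s,c\in\R^3$ we write
\[
\Pi(s)=|s-c|^2|s+c|^2,\qquad
J(s)=\int_{\kappa(s)}^\infty\frac{\mathrm{d}r}{(r^2+|\beta s-c|^2)(r^2+|\beta s+c|^2)}.
\]
In this section we prove the following criterion, which is valid for any $\beta\in(0,1)$.

\begin{prop}\label{criterion}
Let $E\geq0$, $c\neq0$ and $\lambda>0$. If
\begin{equation}\label{crit}
\beta\big(\Pi(s)+E(|s|^2+|c|^2)\big)\leq\lambda\frac{\kappa(s)}{J(s)}
\end{equation}
for all $s\in\R^3$, then \eqref{one-body-ineq} holds with $\lambda$ in place of $\Lambda(m)$.
\end{prop}

After a rotation we may assume that $c=(0,0,|c|)$. Define
\[
K(s,t)=\frac{1}{1+|s|^2+|t|^2-2\beta s\cdot t}=\frac{1}{|t-\beta s|^2+\kappa(s)^2},\qquad \varphi_j(s)=\frac{s_j}{\Pi(s)},
\]
and denote the integral operator with kernel $K$ by the same letter.

\begin{lemma}\label{test}
If $j\in\{1,2,3\}$ and $s_j>0$, then $K\varphi_j(s)\leq2\pi^2\beta s_jJ(s)$.
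\end{lemma}

\begin{proof}
The integral defining $K\varphi_j(s)$ converges absolutely, since $c\neq0$. For $a\geq0$, $b>0$ and $p,p'\in\R^3$ we have the classical formula
\begin{equation}\label{conv}
\int_{\R^3}\frac{\mathrm{d}t}{(|t-p|^2+a^2)(|t-p'|^2+b^2)}=2\pi^2\int_{a+b}^\infty\frac{\mathrm{d}r}{r^2+|p-p'|^2}.
\end{equation}
To see this, recall that $(|t|^2+a^2)^{-1}$ is the Fourier transform of $Y_a(x)=e^{-a|x|}/(4\pi|x|)$, and note that $Y_aY_b=(4\pi)^{-1}\int_{a+b}^\infty Y_r\dd r$. For $a>0$, differentiating \eqref{conv} in $p_j$ gives
\begin{equation}\label{dipole}
\int_{\R^3}\frac{(t_j-p_j)\dd t}{(|t-p|^2+a^2)^2(|t-p'|^2+b^2)}=2\pi^2\int_{a+b}^\infty\frac{(p_j'-p_j)\dd r}{(r^2+|p-p'|^2)^2}.
\end{equation}

For $j=3$ we write
\[
\varphi_3(t)=\frac{1}{4|c|}\Big(\frac{1}{|t-c|^2}-\frac{1}{|t+c|^2}\Big).
\]
Applying \eqref{conv} with $a=0$, $b=\kappa(s)$, $p=\pm c$ and $p'=\beta s$, we find that $K\varphi_3(s)=2\pi^2\beta s_3J(s)$.

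For $j=1,2$ put $a_\theta=|c|\sqrt{1-\theta^2}$. Feynman's identity for a product of two denominators takes the form
\begin{equation}\label{feynman}
\frac{1}{(r^2+|t-c|^2)(r^2+|t+c|^2)}=\frac12\int_{-1}^1\frac{\mathrm{d}\theta}{(r^2+a_\theta^2+|t-\theta c|^2)^2}.
\end{equation}
We use this with $r=0$, and then use \eqref{dipole} with $p=\theta c$. Since $c_j=0$, we obtain
\[
K\varphi_j(s)=\pi^2\beta s_j\int_{-1}^1\int_{\kappa(s)}^\infty\frac{\mathrm{d}r\dd\theta}{((r+a_\theta)^2+|\beta s-\theta c|^2)^2}.
\]
As $(r+a_\theta)^2\geq r^2+a_\theta^2$, a second application of \eqref{feynman} bounds this by $2\pi^2\beta s_jJ(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Write $f=f_e+f_o$, where $f_e$ is even and $f_o$ is odd under $s\mapsto-s$. The kernel in \eqref{one-body-ineq} is $K(s,-t)$, and it does not couple $f_e$ with $f_o$. On even functions it may be replaced by
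\[
\int_0^\infty e^{-\tau(1+|s|^2+|t|^2)}\cosh(2\beta\tau\, s\cdot t)\dd\tau,
\]
which is positive semi-definite, as one sees by expanding $\cosh$ in its power series. The left-hand side of \eqref{one-body-ineq} is therefore at least $-\langle f_o,Kf_o\rangle$.

Next let $W(s)$ be the harmonic mean of $w(s)$ and $w(-s)$, that is,
\begin{equation}\label{W}
W(s)=\frac{2}{w(s)^{-1}+w(-s)^{-1}}=\frac{2\pi^2\kappa(s)\Pi(s)}{\Pi(s)+E(|s|^2+|c|^2)}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
W(s)|f_o(s)|^2\leq\tfrac12\big(w(s)|f(s)|^2+w(-s)|f(-s)|^2\big),
\]
and so $\int W|f_o|^2\leq\int w|f|^2$. It thus suffices to show that
\begin{equation}\label{odd}
\langle h,Kh\rangle\leq\lambda\int_{\R^3}W|h|^2
\end{equation}
for odd $h\in L^2(\R^3,\kappa\dd s)$.

The operator $K$ and the weight $W$ are invariant under reflection in each coordinate plane. We may therefore assume that $h$ is odd in $s_j$ for $j\in S$ and even in $s_j$ for $j\notin S$, where $S$ is one of $\{1\}$, $\{2\}$, $\{3\}$ or $\{1,2,3\}$. Both sides of \eqref{odd} can then be folded onto the octant $O=(0,\infty)^3$, and \eqref{odd} becomes
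\begin{equation}\label{octant}
\int_{O\times O}\overline{h(s)}h(t)K_S(s,t)\dd s\dd t\leq\lambda\int_OW|h|^2,
\end{equation}
where
\[
K_S(s,t)=8\int_0^\infty e^{-\tau(1+|s|^2+|t|^2)}\prod_{j\in S}\sinh(2\beta\tau s_jt_j)\prod_{j\notin S}\cosh(2\beta\tau s_jt_j)\dd\tau.
\]
These kernels are positive on $O\times O$, and $K_{\{1,2,3\}}\leq K_{\{1\}}$. Hence it is enough to prove \eqref{octant} for $S=\{j\}$ and for non-negative functions $h$ on $O$.

The function $\varphi_j$ has the parity corresponding to $S=\{j\}$ and is positive on $O$. For $s\in O$, Lemma \ref{test}, \eqref{crit} and \eqref{W} give
\[
\int_OK_{\{j\}}(s,t)\varphi_j(t)\dd t=K\varphi_j(s)\leq2\pi^2\beta s_jJ(s)\leq\lambda W(s)\varphi_j(s).
\]
Now \eqref{octant} follows from the symmetry of $K_{\{j\}}$ and the inequality
\[
2h(s)h(t)\leq h(s)^2\frac{\varphi_j(t)}{\varphi_j(s)}+h(t)^2\frac{\varphi_j(s)}{\varphi_j(t)}.\qedhere
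\]
\end{proof}

\section{The pointwise inequality - proof of Theorem \ref{one-body}}\label{pointwise}

To verify \eqref{crit} we bound $\kappa/J$ from below by a polynomial. For $0\leq\delta\leq\sigma$ let
\[
I(\sigma,\delta)=\int_0^1\frac{3v^2\dd v}{(1+\sigma v^2)^2-\delta^2v^4}.
\]

\begin{lemma}\label{poly}
If $0\leq\delta\leq\sigma\leq4$, then
\[
\frac{1}{I(\sigma,\delta)}\geq1+\frac65\sigma+\frac1{10}\sigma^2-\frac38\delta^2.
\]
\end{lemma}

\begin{proof}
Let $\mathrm{d}\nu=3v^2\dd v$, which is a probability measure on $[0,1]$. By the Cauchy--Schwarz inequality,
\[
\frac{1}{I(\sigma,\delta)}=\min\Big\{\int\big((1+\sigma v^2)^2-\delta^2v^4\big)h^2\dd\nu:\int h\dd\nu=1\Big\}.
\]
So $1/I$ is a concave function of $\delta^2\in[0,\sigma^2]$. The proposed lower bound is affine in $\delta^2$, and hence we need only consider $\delta=\sigma$ and $\delta=0$.

Suppose that $\delta=\sigma$. The denominator in $I$ is then $D=1+2\sigma v^2\geq1$. With respect to $\nu$, it has mean $M=1+\frac65\sigma$ and variance $V=4\sigma^2(\frac37-\frac9{25})=\frac{48}{175}\sigma^2$. Thus
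\[
I=\frac1M+\frac1{M^2}\int\frac{(D-M)^2}{D}\dd\nu\leq\frac1M\Big(1+\frac VM\Big),
\]
which gives $1/I\geq M-V$. This suffices, because $\frac{48}{175}<\frac{11}{40}=\frac38-\frac1{10}$.

Suppose that $\delta=0$, and put $p(\sigma)=1+\frac65\sigma+\frac1{10}\sigma^2$. With $\sigma=b^2$, the claim is that
\[
H(b):=\frac{b^3}{p(b^2)}-\int_0^b\frac{3r^2\dd r}{(1+r^2)^2}\geq0
\]
for $0\leq b\leq2$. We compute
\[
H'(b)=3\sigma\bigg(\frac{1+\frac25\sigma-\frac1{30}\sigma^2}{p(\sigma)^2}-\frac{1}{(1+\sigma)^2}\bigg)=\frac{\sigma^3(38+28\sigma-13\sigma^2)}{100\,p(\sigma)^2(1+\sigma)^2}.
\]
So $H$ first increases and then decreases, and its minimum over $[0,2]$ is attained at an endpoint. Finally $H(0)=0$, and since $\arctan2<1.11$ we have
\[
H(2)=\frac{40}{37}-\frac32\Big(\arctan2-\frac25\Big)>1.08-1.065>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{one-body}]
We may assume that $c\neq0$. Indeed, every pair $(E,0)$ satisfying \eqref{constraint} is a limit of admissible pairs with $c\neq0$, and since $w\leq2\pi^2\kappa$ we can pass to the limit in \eqref{one-body-ineq} by dominated convergence. By Proposition \ref{criterion}, it remains to verify \eqref{crit} for
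\[
\lambda=0.998\qquad\text{and}\qquad\lambda=\frac{\beta}{3\gamma^2}=\frac{m+1}{3m(m+2)}.
\]
The hypothesis on $m$ means that $\beta\leq\beta_0:=\frac{100}{117}=0.85470\ldots$, and we note that $\beta_0^2=0.73051\ldots$.

Introduce the variables
\[
x=|s|^2,\qquad y=|c|^2,\qquad z=4(s\cdot c)^2\in[0,4xy],
\]
so that $\kappa^2=1+\gamma^2x$ and $\Pi=(x+y)^2-z$. The substitution $r=\kappa/v$ shows that
\[
\frac{\kappa}{J}=\frac{3\kappa^4}{I(\sigma,\delta)},\qquad\text{where}\quad\sigma=\frac{\beta^2x+y}{\kappa^2},\quad\delta=\frac{\beta\sqrt z}{\kappa^2}\leq\sigma.
\]
By \eqref{constraint} we have $y\leq\beta/\gamma^2$, and therefore $\sigma\leq\beta/\gamma^2<3.2$. Lemma \ref{poly} now gives $\kappa/J\geq3A-\frac98\beta^2z$, where
\[
A=1+\Big(2-\frac45\beta^2\Big)x+\frac65y+\Big(1-\frac45\beta^2-\frac{\beta^4}{10}\Big)x^2+\Big(\frac65-\beta^2\Big)xy+\frac{y^2}{10}.
\]
Condition \eqref{constraint} may also be written as $\beta E\leq\frac{\beta}{1-\beta}-(1+\beta)y$. Hence the left-hand side of \eqref{crit} is at most $B-\beta z$, where
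\[
B=\frac{\beta}{1-\beta}(x+y)+\beta x^2-(1-\beta)xy-y^2.
\]
So \eqref{crit} will follow once we show that
\begin{equation}\label{final}
3\lambda A-B+\Big(\beta-\frac98\lambda\beta^2\Big)z\geq0
\end{equation}
for all $x,y\geq0$ and $0\leq z\leq4xy$.

First take $\lambda=0.998$. The coefficient of $z$ in \eqref{final} is positive, since $\beta<\frac89$. The coefficients of $A$ are non-increasing in $\beta$ and those of $B$ are non-decreasing, so it is enough to bound $3\lambda A-B$ at $\beta=\beta_0$. Rounding each coefficient down, we get
\[
3\lambda A-B\geq2.994-1.645x-2.29y+0.229x^2+1.55xy+1.29y^2.
\]
With $u=x+1.4y$, a comparison of coefficients shows that the right-hand side is at least
\[
2.994-1.645u+0.229u^2.
\]
This is positive, because $1.645^2<2.71<2.74<4\cdot2.994\cdot0.229$.

Now take $\lambda=\beta/(3\gamma^2)$. After multiplication by $\gamma^2/\beta$, the left-hand side of \eqref{final} is
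\begin{align*}
R:=1&+\Big(1-\beta-\frac45\beta^2\Big)x+\Big(\frac15-\beta\Big)y+\frac{\beta^2(2-\beta^2)}{10}x^2+\Big(\frac1{10}+\frac{\gamma^2}{\beta}\Big)y^2\\
&+\Big(\frac65-\beta^2+\frac{\gamma^2(1-\beta)}{\beta}\Big)xy+\Big(1-\frac{11}8\beta^2\Big)z.
\end{align*}
For $\beta\leq\beta_0$ the coefficients of $y^2$, $xy$ and $z$ are at least $0.41$, $0.46$ and $-0.005$ respectively. Since $z\leq4xy$, the second line is at least $0.44xy$.

If $\beta\leq0.65$, then the coefficient of $x$ is positive, and so $R\geq1-0.45y+0.41y^2>0$. If $0.65\leq\beta\leq\beta_0$, then the coefficients of $x$, $y$ and $x^2$ are at least $-0.44$, $-0.66$ and $0.066$ respectively. With $u=x+1.5y$ it follows that
\[
R\geq1-0.44u+0.066u^2>0.
\]
This establishes \eqref{final} for both values of $\lambda$.
\end{proof}

\section{Further results}\label{FR}

Let $\Lambda_\ast(m)$ be the smallest constant for which \eqref{main-ineq} holds for all $N\geq2$. By scaling, it does not depend on $\mu$. We conclude by showing that, in the range of Theorem \ref{main}, it is at most twice the three-body constant \eqref{Lambda2}. The first inequality below is known from the analysis of the case $N=2$ in \cite{CDFMT}; we include a short derivation from \eqref{dipole}.

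\begin{prop}\label{factor2}
For $m\geq0.17$ we have
\[
\Lambda_2(m)\leq\Lambda_\ast(m)\leq\Lambda(m)\leq2\Lambda_2(m).
\]
\end{prop}

\begin{proof}
The middle inequality is Theorem \ref{main}. For the first, take $N=2$ and let $\mu\to0$. Then $L(s)$ tends to $2\pi^2\gamma|s|$, and on odd functions $-\To$ tends to the form with kernel $K_0(s,t)=(|t-\beta s|^2+\gamma^2|s|^2)^{-1}$. Let
\[
\varphi(t)=\frac{t_3}{|t|^3}=\frac4\pi\int_0^\infty\frac{t_3\dd a}{(|t|^2+a^2)^2}.
\]
By \eqref{dipole},
\[
K_0\varphi(s)=8\pi\beta s_3\int_{\gamma|s|}^\infty\frac{(r-\gamma|s|)\dd r}{(r^2+\beta^2|s|^2)^2}=\Lambda_2(m)\cdot2\pi^2\gamma|s|\varphi(s).
\]
Let $\xi_\ell$ be the restriction of $\varphi$ to $\{1\leq|s|\leq e^\ell\}$. At $\mu=0$ we have $\Td(\xi_\ell)=C_0\ell$, where $C_0=8\pi^3\gamma/3$. Integrating out the angles and passing to logarithmic radial variables, we see by homogeneity that
\[
-\To(\xi_\ell)=\int_0^\ell\int_0^\ell\omega(\rho-\rho')\dd\rho\dd\rho'
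\]
for a function $\omega\in L^1(\R)$. The formula for $K_0\varphi$ says that $\int\omega=C_0\Lambda_2(m)$. Hence $-\To(\xi_\ell)/\Td(\xi_\ell)\to\Lambda_2(m)$ as $\ell\to\infty$.

For the last inequality, we use $\frac\beta\gamma-\arcsin\beta=\int_0^\beta r^2(1-r^2)^{-3/2}\dd r$ to write
\[
\frac{3\gamma^2}{\beta}\Lambda_2(m)=\frac6\pi(1-\beta^2)\sum_{n\geq0}a_n\beta^{2n},\qquad a_n=\frac{\Gamma(n+\frac32)}{\Gamma(\frac32)\,n!\,(2n+3)}.
\]
Since
\[
\frac{a_{n+1}}{a_n}=\frac{(2n+3)^2}{(2n+2)(2n+5)}<1,
\]
all Taylor coefficients of this function of $\beta^2$ are negative apart from the constant term, so it is decreasing. At $\beta=\beta_0$ we have $\Lambda_2>0.54$ and $\beta/(3\gamma^2)<1.06$, so its value there exceeds $\frac12$. Therefore $\Lambda(m)\leq\beta/(3\gamma^2)\leq2\Lambda_2(m)$ for $m\geq0.17$.
\end{proof}

\begin{remarks}\leavevmode
\begin{itemize}
\item The series above shows that $\Lambda(m)/\Lambda_2(m)\to\frac\pi2$ as $m\to\infty$.
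\item Two sources of positivity have not been used. When $c\neq0$, the weight $w$ couples even and odd functions, so there is a loss in discarding the even part of the kernel. Also, once the form has been defined, our argument uses only the symmetry of $|\xi|^2$ and not the antisymmetry of $\xi$. We expect that both would have to be exploited in order to approach the thresholds found numerically in \cite{BP} and \cite{CMP}.
\end{itemize}
\end{remarks}

\begin{thebibliography}{9}

\bibitem{BP} B. Bazak and D. S. Petrov, \emph{Five-body Efimov effect and universal pentamer in fermionic mixtures}, Phys. Rev. Lett. \textbf{118} (2017), 083002.

\bibitem{CMP} Y. Castin, C. Mora and L. Pricoupenko, \emph{Four-body Efimov effect for three fermions and a lighter particle}, Phys. Rev. Lett. \textbf{105} (2010), 223201.

\bibitem{CDFMT} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli and A. Teta, \emph{Stability for a system of $N$ fermions plus a different particle with zero-range interactions}, Rev. Math. Phys. \textbf{24} (2012), 1250017.

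\bibitem{DFT} G. Dell'Antonio, R. Figari and A. Teta, \emph{Hamiltonians for systems of $N$ particles interacting through point interactions}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60} (1994), 253--290.

\bibitem{Efimov} V. Efimov, \emph{Energy levels of three resonantly interacting particles}, Nuclear Phys. A \textbf{210} (1973), 157--188.

\bibitem{FT} D. Finco and A. Teta, \emph{Quadratic forms for the fermionic unitary gas model}, Rep. Math. Phys. \textbf{69} (2012), 131--159.

\bibitem{MF} R. A. Minlos and L. D. Faddeev, \emph{Comment on the problem of three particles with point interactions}, Soviet Physics JETP \textbf{14} (1962), 1315--1316.

\bibitem{MS} T. Moser and R. Seiringer, \emph{Stability of a fermionic $N+1$ particle system with point interactions}, Comm. Math. Phys. \textbf{356} (2017), 329--355.

\bibitem{Thomas} L. H. Thomas, \emph{The interaction between a neutron and a proton and the structure of $\mathrm{H}^3$}, Phys. Rev. \textbf{47} (1935), 903--909.

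\end{thebibliography}

\end{document}
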